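\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\title{The possible cardinalities of Artinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\artin}{\mathbf{artin}}
\newcommand{\fr}{\mathbf{fr}}

\begin{document}

\begin{abstract}
By work of Corson and Shelah, Artinian groups exist in exactly the nonzero cardinalities below a threshold, namely the least cardinal with the free subset property. If this threshold exists, it has countable cofinality or is weakly inaccessible. We prove a converse in the style of Easton's theorem. Over a single model, obtained from a proper class of measurable cardinals, every uncountable cardinal of countable cofinality can be made the threshold by cofinality preserving forcing, and the thresholds for all sizes of signature can be prescribed simultaneously. The threshold can also be the least inaccessible cardinal, and this is equiconsistent with an $\omega$-Erd\H{o}s cardinal. From a huge cardinal we obtain a model in which every algebra on $\aleph_\omega$ of countable signature has a free subset meeting every interval $(\omega_n, \omega_{n+1})$. The method is a ZFC characterization of the threshold in terms of Galvin--Hajnal norms.
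\end{abstract}

\maketitle

\section{Introduction}

An \emph{algebra} is a set equipped with a family of finitary operations, its \emph{signature}. It is \emph{Artinian} when it has no infinite strictly descending chain of subalgebras. J\'onsson asked which cardinals carry an Artinian algebra of finite signature \cite[p.~133]{J}, and Ol'shanskii asked whether Artinian groups can be arbitrarily large \cite[Problem 15.70]{KhMaz}. Whaley \cite{Wh} found such algebras at every $\aleph_n$, and Obraztsov \cite{Obr} found the first uncountable Artinian group.

For an infinite cardinal $\theta$, let $\artin(\theta)$ be the least infinite cardinal carrying no Artinian algebra with at most $\theta$ operations, or $\infty$ if there is none. No larger cardinal carries such an algebra either. Corson and Shelah \cite{CS} proved that an infinite cardinal is the size of an Artinian group exactly when it is below $\artin(\aleph_0)$. The group can then be taken simple and of any sufficiently large odd exponent. They also proved that $\artin(\theta)$ equals $\fr(\theta)$, the least cardinal on which every algebra with at most $\theta$ operations has an infinite \emph{free} subset, that is, an infinite subset none of whose members is generated by the others. Finally, they established the following laws.

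\begin{enumerate}
\item[(A1)] $\artin(\theta) > \theta$.
\item[(A2)] If $\theta \leq \theta' < \artin(\theta)$ then $\artin(\theta') = \artin(\theta)$.
\item[(A3)] If $\artin(\theta) \neq \infty$ then it is a limit cardinal, and it is either of cofinality $\aleph_0$ or regular.
\end{enumerate}

\noindent For earlier forms of these results on algebras see \cite[1.2]{Koepke} and \cite[Observation 2.5]{Sh513}.

The question of J\'onsson thus becomes the question of what the function $\artin$ can be. Three values of $\artin(\aleph_0)$ are exhibited in \cite{CS}. It is $\aleph_\omega$ in the models of Shelah \cite{Sh80} and Koepke \cite{Koepke}. In $L$ it is the least $\omega$-Erd\H{o}s cardinal, or $\infty$ if there is no such cardinal, by a theorem of Devlin and Paris \cite{DevPar}. We shall show that for singular values the laws above are the only restrictions, and that a regular value need not have any large cardinal property beyond inaccessibility.

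The first step is to remove the algebras from the problem. Let $\lambda$ be a regular uncountable cardinal. For ordinal valued functions $f, g$ on $\lambda$, write $f <_\lambda g$ if $f(a) < g(a)$ for all $a$ in some club of $\lambda$. This relation is well-founded, and the rank $\|f\|_\lambda$ of $f$ is its \emph{Galvin--Hajnal norm} \cite{GH}. We write $\|\sigma\|_\lambda$ for the norm of the constant function with value $\sigma$, and we say that $\lambda$ \emph{moves} the ordinal $\sigma$ if $\|\sigma\|_\lambda > \sigma$.

\begin{bigtheorem}\label{criterion}
Let $\theta \leq \kappa$ be infinite cardinals. The following are equivalent.
\begin{enumerate}[(a)]
\item $\kappa < \artin(\theta)$.
\item Some ordinal is moved by every regular cardinal $\lambda$ with $\theta < \lambda \leq \kappa$.
\end{enumerate}
In particular, there is an Artinian group of cardinality $\kappa$ if and only if a single ordinal is moved by all regular uncountable $\lambda \leq \kappa$.
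\end{bigtheorem}

The closest antecedents are in the work of Shelah, who derived restrictions on pcf from the existence of free subsets \cite[\S 3]{Sh513} and related norms to the lengths of increasing chains of functions \cite[\S 5]{Sh589}. The advantage of (b) is that it can be controlled one cardinal at a time. Long chains of functions push norms up, and elementary embeddings hold them down. For example, under GCH any prescribed cardinal acquires an Artinian group in a cofinality preserving set forcing extension (Corollary \ref{anycardinal}). Combining the two effects gives our main result.

\begin{bigtheorem}\label{easton}
If ZFC is consistent with a proper class of measurable cardinals, then there is a model $V_0$ of ZFC + GCH with the following property. Let $F$ be any class function of $V_0$ from infinite cardinals to cardinals such that, for all $\theta$ and $\theta'$,
\begin{enumerate}[(i)]
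\item $F(\theta) > \theta$;
\item $\theta \leq \theta' < F(\theta)$ implies $F(\theta') = F(\theta)$;
\item $F(\theta)$ has cofinality $\aleph_0$.
\end{enumerate}
Then $\artin = F$ in some cofinality preserving generic extension of $V_0$.
\end{bigtheorem}

So for every uncountable cardinal $\kappa$ of countable cofinality in $V_0$, there is an extension with the same cardinals in which the Artinian groups have exactly the nonzero cardinalities below $\kappa$. One may take $\kappa$ to be $\aleph_{\omega^2}$, $\aleph_{\omega_1 + \omega}$, or the first fixed point of the aleph function. The model $V_0$ can be chosen to have no weakly inaccessible cardinals. In that case (A1)--(A3) describe exactly the cardinal valued functions which become $\artin$ in its cofinality preserving extensions.

For regular values we do not prove a cofinality preserving theorem. We show instead that the smallest value allowed by (A3) occurs, and we find its exact consistency strength.

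\begin{bigtheorem}\label{inaccessible}
The following are equiconsistent.
\begin{enumerate}
\item ZFC + ``there is an $\omega$-Erd\H{o}s cardinal''
\item ZFC + ``$\artin(\aleph_0)$ is strongly inaccessible and is the least weakly inaccessible cardinal''
\end{enumerate}
\end{bigtheorem}

Lastly we return to $\aleph_\omega$. The constructions of free subsets in \cite{Sh80} and \cite{Koepke}, and the more recent one of Adolf and Ben-Neria \cite{AB}, work along a subsequence of the $\aleph_n$. With norms we can use all of the $\aleph_n$ at once.

\begin{bigtheorem}\label{nogaps}
If ZFC is consistent with a huge cardinal, then it is consistent with the following statement. For every algebra $\mathbb{M}$ on $\omega_\omega$ of countable signature there is a sequence $\langle a_n \mid n < \omega \rangle$ such that, for every $n < \omega$,
\[
\omega_n < a_n < \omega_{n+1} \quad \text{and} \quad \cl_{\mathbb{M}}(a_n \cup \{a_m \mid m > n\}) \cap \omega_{n+1} = a_n.
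\]
\end{bigtheorem}

Here $\cl_{\mathbb{M}}(X)$ is the subalgebra generated by $X$, so the set $\{a_n \mid n < \omega\}$ is free. The statement implies the principle $\mathrm{IND}(\langle \aleph_{n+1} \mid n < \omega \rangle)$ of \cite[Definition 2.4]{Sh513}, for which we know of no earlier consistency proof. A different strengthening of $\artin(\aleph_0) = \aleph_\omega$ is that $\aleph_\omega$ is a J\'onsson cardinal. Its consistency has recently been announced in \cite{SJ}, which we do not use.

Theorems \ref{criterion}, \ref{easton}, \ref{inaccessible} and \ref{nogaps} are proved in Sections \ref{seccriterion}, \ref{seceaston}, \ref{secinaccessible} and \ref{secnogaps} respectively. Standard facts on forcing and large cardinals can be found in \cite{Jech}, \cite{Kanamori} and \cite{Cummings}.

\section{Proof of Theorem \ref{criterion}}\label{seccriterion}

We first fix some conventions and record the basic properties of the norm.

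\begin{notation}
A \emph{tree} is a nonempty set of finite sequences closed under initial segments. A tree $T$ with no infinite branch is \emph{well-founded}. It then has a rank function $\rk_T$, and we put $\rk(T) = \rk_T(\emptyset)$. The order type of a set $X$ of ordinals is $\otp(X)$. In the lemmas, a \emph{model} is a transitive model of a sufficiently large fragment of ZFC. Generic filters, and embeddings between models, may be taken in a generic extension of the universe.
\end{notation}

The map $\sigma \mapsto \|\sigma\|_\lambda$ is strictly increasing, so $\|\sigma\|_\lambda \geq \sigma$. The identity function lies $<_\lambda$-above every constant less than $\lambda$ and $<_\lambda$-below the constant $\lambda$. Hence \emph{$\lambda$ moves $\lambda$}.

\begin{lemma}\label{normfacts}
Let $\lambda$ be regular and uncountable in a model $N$, and let $\sigma \in N$ be an ordinal.
\begin{enumerate}
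\item If $N' \supseteq N$ is a model in which $\lambda$ is regular, then $\|\sigma\|_\lambda^N \leq \|\sigma\|_\lambda^{N'}$. Equality holds if $N$ and $N'$ have the same $\lambda$-sequences of ordinals.
\item If $j : N \to N'$ is an elementary embedding into a model, with critical point $\lambda$, then $\|\sigma\|_\lambda^N \leq j(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because a club of $N$ is a club of $N'$. For (2), note that $\lambda \in j(C)$ for every club $C \subseteq \lambda$ in $N$. Thus $f <_\lambda g$ implies $j(f)(\lambda) < j(g)(\lambda)$, and by induction $\|f\|_\lambda^N \leq j(f)(\lambda)$.
\end{proof}

\begin{lemma}\label{trees}
Let $\lambda$ be regular and uncountable. Let $S$ and $T$ be trees such that, for each $s \in S$, the set $\{a < \lambda \mid \langle a \rangle^\frown s \in T\}$ contains a club. If $T$ is well-founded then so is $S$, and $\rk(S) < \|\rk(T)\|_\lambda$.
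\end{lemma}

\begin{proof}
For $s \in S$ let $h_s(a) = \rk_T(\langle a \rangle^\frown s)$ when this is defined, and $h_s(a) = 0$ otherwise. If $t \in S$ properly extends $s$ then $h_t <_\lambda h_s$. So $S$ is well-founded and $\rk_S(s) \leq \|h_s\|_\lambda$. Since $h_\emptyset(a) < \rk(T)$ on a club, we get $\rk(S) \leq \|h_\emptyset\|_\lambda < \|\rk(T)\|_\lambda$.
\end{proof}

The next lemma shows that a moved ordinal detects proper inclusions between elementary submodels.

\begin{lemma}\label{submodels}
Suppose that $\sigma$ is moved by every regular $\lambda$ with $\theta < \lambda \leq \kappa$. Let $V_\chi$ be a sufficiently elementary submodel of $V$, and let $Y \subseteq X$ be elementary submodels of $V_\chi$ with $(\theta + 1) \cup \{\kappa, \sigma\} \subseteq Y$. If $Y \cap \kappa \neq X \cap \kappa$ then $\otp(Y \cap \sigma) < \otp(X \cap \sigma)$.
\end{lemma}

\begin{proof}
Let $a$ be the least ordinal in $X \setminus Y$, and let $\lambda$ be the least ordinal in $Y$ above $a$. Then $\theta < a < \lambda \leq \kappa$ and
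\[
Y \cap \lambda = X \cap a.
\]

The ordinal $\lambda$ is a regular cardinal. Otherwise $Y$ contains a cofinal map $c : \rho \to \lambda$ with $\rho < \lambda$, and so $\rho < a$. The least $\xi$ with $c(\xi) \geq a$ lies in $X \cap a$, hence in $Y$. Then $c(\xi) \in Y \cap \lambda \subseteq a$, which is absurd.

Next, $a$ belongs to every club $C \subseteq \lambda$ with $C \in Y$. Otherwise $b = \sup(C \cap a)$ lies in $X \cap a$, hence in $Y$. The least element of $C$ above $b$ is then in $Y \cap \lambda \subseteq a$, contrary to the definition of $b$.

We now show, by induction on $\|f\|_\lambda$, that every $f : \lambda \to \sigma + 1$ in $Y$ satisfies
\[
\otp(Y \cap \|f\|_\lambda) \leq \otp(X \cap f(a)). \tag{$*$}
\]
Let $\xi \in Y \cap \|f\|_\lambda$. By elementarity $Y$ contains a function $g : \lambda \to \sigma + 1$ with $\|g\|_\lambda \geq \xi$, together with a club on which $g < f$. Hence $g(a) \in X \cap f(a)$, and
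\[
\otp(Y \cap \xi) \leq \otp(Y \cap \|g\|_\lambda) \leq \otp(X \cap g(a)) < \otp(X \cap f(a)).
\]
As $\xi$ was arbitrary, $(*)$ follows. Apply $(*)$ to the constant function $\sigma$. Since $\sigma \in Y \cap \|\sigma\|_\lambda$, we obtain $\otp(Y \cap \sigma) < \otp(Y \cap \|\sigma\|_\lambda) \leq \otp(X \cap \sigma)$.
\end{proof}

\begin{definition}\label{treeofalgebra}
For an algebra $\mathbb{M}$, let $T(\mathbb{M})$ be the tree of all sequences $\langle a_0, \ldots, a_{k-1} \rangle$ from $\mathbb{M}$ such that $a_i \notin \cl_{\mathbb{M}}(\{a_{i+1}, \ldots, a_{k-1}\})$ for each $i < k$.
\end{definition}

The tails of an infinite branch of $T(\mathbb{M})$ generate a strictly descending chain of subalgebras. Conversely, such a chain $A_0 \supsetneq A_1 \supsetneq \cdots$ yields a branch on choosing $a_n \in A_n \setminus A_{n+1}$. So $\mathbb{M}$ is Artinian if and only if $T(\mathbb{M})$ is well-founded. In particular, an Artinian algebra remains Artinian in every larger model.

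\begin{proof}[Proof of Theorem \ref{criterion}]
Assume (a). Let $\mathbb{M}$ be an Artinian algebra on $\kappa$ with at most $\theta$ operations, and put $T = T(\mathbb{M})$. Let $\lambda$ be regular with $\theta < \lambda \leq \kappa$. The entries of any $s \in T$ generate a subalgebra of size at most $\theta$, so $\langle a \rangle^\frown s \in T$ for all sufficiently large $a < \lambda$. By Lemma \ref{trees} with $S = T$, the cardinal $\lambda$ moves $\rk(T)$. Thus (b) holds.

Assume that $\sigma$ witnesses (b), and take $\chi$ as in Lemma \ref{submodels}. Expand $(V_\chi, \in)$ by Skolem functions and by constants for $\kappa$, $\sigma$ and the ordinals $\leq \theta$. Each term of this language gives an operation on $\kappa$, once values outside $\kappa$ are replaced by $0$. Let $\mathbb{M}$ be the resulting algebra, which has at most $\theta$ operations. If $A$ is a subalgebra and $X_A$ is its Skolem hull, then $X_A \cap \kappa = A$. By Lemma \ref{submodels}, $A \subsetneq B$ implies $\otp(X_A \cap \sigma) < \otp(X_B \cap \sigma)$. Hence $\mathbb{M}$ is Artinian.

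The assertion about groups is the case $\theta = \aleph_0$, by the theorem of \cite{CS} quoted in the introduction.
\end{proof}

\section{Proof of Theorem \ref{easton}}\label{seceaston}

When dealing with class functions and class forcing we work in G\"odel--Bernays set theory with global choice, which is conservative over ZFC.

\begin{notation}
A poset is \emph{${<}\rho$-closed} if descending sequences of length less than $\rho$ have lower bounds. For a regular $\rho$ and an interval $I$ of nonzero ordinals, $\Col(\rho, I)$ is the poset of partial functions $p$ on $I \times \rho$ with $|p| < \rho$ and $p(\beta, \xi) < \beta$, ordered by reverse inclusion. We write $\Col(\rho, {<}\lambda)$ for $\Col(\rho, [\rho, \lambda))$.

We use \emph{Easton's lemma} \cite[Lemma 15.19]{Jech} in the following form. If $P$ is $\lambda^+$-c.c.\ and $Q$ is ${<}\lambda^+$-closed, then every $\lambda$-sequence of ordinals in an extension by $P \times Q$ already lies in the extension by $P$.
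\end{notation}

We begin with the forcing that raises norms. It is a Hechler-type forcing which adds a long chain of functions; compare \cite{CuSh}.

\begin{definition}
Let $\rho < \nu$ be regular uncountable cardinals. A condition in $\mathbb{S}(\rho, \nu)$ is a triple $(\alpha, u, p)$ with $\alpha < \rho$, $u \subseteq \nu$, $|u| < \rho$ and $p : u \times \alpha \to \rho$. We call $\alpha$ its \emph{height}. We put $(\alpha', u', p') \leq (\alpha, u, p)$ if $\alpha' \geq \alpha$, $u' \supseteq u$, $p' \supseteq p$, and $p'(\xi, a) < p'(\zeta, a)$ whenever $\xi < \zeta$ are in $u$ and $\alpha \leq a < \alpha'$.
\end{definition}

Taking unions shows that $\mathbb{S}(\rho, \nu)$ is ${<}\rho$-closed. Under GCH it has size $\nu$.

\begin{lemma}\label{chains}
Assume GCH. Let $D$ be a class of regular uncountable cardinals, and for each $\rho \in D$ let $\nu(\rho) > \rho$ be regular. The Easton support product $Q$ of the posets $\mathbb{S}(\rho, \nu(\rho))$, $\rho \in D$, preserves ZFC and all cofinalities. It forces that each $\rho \in D$ moves $\nu(\rho)$.
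\end{lemma}

\begin{proof}
Let $\lambda$ be regular, and write $Q = Q_{\leq \lambda} \times Q_{> \lambda}$ according to the coordinates $\rho$. The second factor is ${<}\lambda^+$-closed. The first is a set, and we check that it is $\lambda^+$-c.c. A condition in $Q_{\leq \lambda}$ has support of size less than $\lambda$, and the disjoint union of its sets $u$ also has size less than $\lambda$. Since $\lambda^{<\lambda} = \lambda$, the $\Delta$-system lemma shows that among any $\lambda^+$ conditions there are two with the same support and the same heights, whose functions $p$ agree wherever both are defined. Their coordinatewise union extends both. Preservation of ZFC and of cofinalities now follows exactly as in Easton's theorem \cite[Chapter 15]{Jech}.

Fix $\rho \in D$ and write $\nu = \nu(\rho)$. Any element of $\nu$ can be added to the set $u$ of a condition. The height of a condition can be raised arbitrarily below $\rho$, since $\otp(u) < \rho$. So the generic filter provides functions $h_\xi : \rho \to \rho$, for $\xi < \nu$, such that $\xi < \zeta$ implies $h_\xi(a) < h_\zeta(a)$ for all large $a$. Therefore $\nu \leq \|\rho\|_\rho < \|\nu\|_\rho$.
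\end{proof}

\begin{corollary}\label{anycardinal}
Assume GCH and let $\kappa$ be an infinite cardinal. There is a cofinality preserving set forcing extension containing a simple Artinian group of cardinality $\kappa$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{chains} to the regular uncountable $\rho \leq \kappa$, with $\nu(\rho) = \kappa^+$. By Theorem \ref{criterion} we have $\kappa < \artin(\aleph_0)$ in the extension, and \cite{CS} supplies the group.
\end{proof}

We turn to holding norms down.

\begin{lemma}\label{lift}
Let $N' \subseteq N$ be models, and let $j : N \to N'$ be elementary with critical point $\lambda$, where $\lambda$ is inaccessible in $N$. In $N$, let $R \in V_\lambda$ be a poset and let $\nu < \lambda$ be regular. Suppose that $G$ is $N$-generic for $R \times \Col(\nu, {<}\lambda)$, and that $H$ is $N[G]$-generic for a poset $Q$ whose underlying set is contained in $\nu$. Then $\|\sigma\|_\lambda^{N[G][H]} \leq j(\sigma)$ for every ordinal $\sigma \in N$.
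\end{lemma}

\begin{proof}
Both forcings are $\lambda$-c.c., so $\lambda$ remains regular. As $N' \subseteq N$, the map $j$ is the identity on $V_\lambda^N$, and $V_\lambda^{N'} = V_\lambda^N$. Thus $j$ fixes each condition of $R \times \Col(\nu, {<}\lambda)$, and it sends this poset to
\[
R \times \Col(\nu, {<}\lambda) \times \Col(\nu, [\lambda, j(\lambda)))^{N'}.
\]
Let $K$ be generic over $N[G][H]$ for the last factor. Then $j$ extends to an elementary embedding $N[G] \to N'[G \times K]$. This extension fixes $Q$ and each of its elements, because $\nu < \lambda$. By the product lemma $H$ is generic over $N[G \times K]$, and hence over $N'[G \times K]$. So $j$ extends further to $N[G][H] \to N'[G \times K][H]$, and Lemma \ref{normfacts}(2) applies.
\end{proof}

\begin{definition}
A class $\Lambda$ of cardinals of the form $\mu^{++}$, with $\mu$ infinite, is \emph{tame} if for each ordinal $\sigma$ there are only finitely many $\lambda \in \Lambda$ such that $\lambda$ moves $\sigma$ in some extension by a poset of size less than $\lambda$.
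\end{definition}

Tame classes come from a lemma of Kunen \cite{Kunen} (see also \cite[\S 19]{Kanamori}). It says that for each ordinal $\sigma$ only finitely many measurable cardinals $\lambda$ carry a $\lambda$-complete ultrafilter whose ultrapower embedding $j$ has $j(\sigma) > \sigma$. The idea of collapsing the cardinals between measurables in order to get free subsets is from \cite{Sh80}.

\begin{lemma}\label{ground}
If ZFC is consistent with a proper class of measurable cardinals, then there is a model $V_0$ of ZFC + GCH with a tame class $\Lambda_0$ which is unbounded below every uncountable limit cardinal. We may also require that $V_0$ has no weakly inaccessible cardinal.
\end{lemma}

\begin{proof}
As is well known, we may assume that GCH holds together with the proper class of measurables. Let $C$ be the closure of the class consisting of $\omega$ and the measurable cardinals. For $\mu \in C$ let $\mu'$ be the next member of $C$; it is measurable. Let $V_0$ be the extension by the Easton support product of the posets $\Col(\mu^+, {<}\mu')$, $\mu \in C$. For $\lambda = \mu'$ this product factors as
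\[
R \times \Col(\mu^+, {<}\lambda) \times P,
\]
where $R \in V_\lambda$ and $P$ is ${<}\lambda^+$-closed. If $\mu$ is regular then $|R| \leq \mu$.

By Easton's lemma and the usual counting of names, $V_0$ satisfies ZFC + GCH, and its infinite cardinals are the $\mu$ and $(\mu^+)^V$ for $\mu \in C$. For singular $\mu$ one argues as follows. The cardinal $\mu$ is a strong limit in $V_0$, and all $\cf^V(\mu)$-sequences of ordinals are added by a factor of size less than $\mu$. So $\mu$ has at most $(\mu^+)^V$ subsets in $V_0$, which gives both GCH at $\mu$ and the preservation of $\mu^+$.

Put $\Lambda_0 = \{\mu' \mid \mu \in C\}$. In $V_0$ we have $\mu' = \mu^{++}$, and the uncountable limit cardinals are the limit points of $C$. So $\Lambda_0$ is unbounded below each of them.

To see that $\Lambda_0$ is tame, fix $\sigma$. By Kunen's lemma, for all but finitely many $\lambda = \mu' \in \Lambda_0$ the ultrapower embedding of $V$ by a normal measure on $\lambda$ fixes $\sigma$. Take such a $\lambda$, and let $G$ be the part of the generic filter on $R \times \Col(\mu^+, {<}\lambda)$. By Easton's lemma, $V_0$ and $V[G]$ have the same $\lambda$-sequences of ordinals. Let $H$ be $V_0$-generic for a poset $Q$ of size less than $\lambda$. We may assume that the underlying set of $Q$ is contained in $\mu^+$, so that $Q \in V[G]$. Every $\lambda$-sequence of ordinals in $V_0[H]$ has a name coded by a $\lambda$-sequence of ordinals, and therefore lies in $V[G][H]$. Lemmas \ref{normfacts}(1) and \ref{lift} now give
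\[
\|\sigma\|_\lambda^{V_0[H]} = \|\sigma\|_\lambda^{V[G][H]} \leq \sigma.
\]

For the last assertion, first cut the universe off at the least regular limit of measurable cardinals, if there is one. Then every limit point of $C$ is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{easton}]
Work in the model $V_0$ of Lemma \ref{ground}, and let $F$ be given. For $\kappa$ in the range of $F$, let $\kappa_*$ be the least $\theta$ with $F(\theta) = \kappa$. By (i) and (ii), the intervals $[\kappa_*, \kappa)$ partition the infinite cardinals, and $F$ has constant value $\kappa$ on $[\kappa_*, \kappa)$. By (iii), $\kappa$ is a limit cardinal of countable cofinality. Choose members
\[
\kappa_* < \lambda^\kappa_0 < \lambda^\kappa_1 < \cdots
\]
of $\Lambda_0$ with supremum $\kappa$, and let $\Lambda$ be the class of all the $\lambda^\kappa_n$.

For a regular uncountable $\rho$, define $\nu(\rho)$ by requiring that $\nu(\rho)^+$ is the least member of $\Lambda$ which is $\geq \rho$. Then $\nu(\rho)$ is a successor cardinal. Let $D$ be the class of those $\rho$ with $\rho < \nu(\rho)$, and note that $D \cap \Lambda = \emptyset$. Let $W$ be the extension of $V_0$ by the product $Q$ of Lemma \ref{chains}. It has the same cofinalities as $V_0$. By (A2) it suffices to show that $\artin(\kappa_*) = \kappa$ in $W$ for each $\kappa$ in the range of $F$.

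We first show that $\artin(\kappa_*) \geq \kappa$. Let $\lambda < \lambda'$ be consecutive terms of the sequence $\kappa_*, \lambda^\kappa_0, \lambda^\kappa_1, \ldots$, and write $\lambda' = \nu^+$. Every regular $\rho$ with $\lambda < \rho < \nu$ has $\nu(\rho) = \nu$, so it moves $\nu$ in $W$. The cardinal $\nu$ also moves itself. By Theorem \ref{criterion}, $\nu < \artin(\lambda)$. Then $\lambda' < \artin(\lambda)$ by (A3), and $\artin(\lambda') = \artin(\lambda)$ by (A2). By induction, $\artin(\kappa_*) > \lambda^\kappa_n$ for all $n$.

For the reverse inequality let $\lambda = \mu^{++} \in \Lambda$. Since $\lambda \notin D$, we have $Q = Q_{<\lambda} \times Q_{>\lambda}$. Every $\rho \in D$ below $\lambda$ satisfies $\rho < \nu(\rho) \leq \mu^+$. So $Q_{<\lambda}$ has at most $\mu$ factors, each of size at most $\mu^+$, and by GCH $|Q_{<\lambda}| \leq \mu^+ < \lambda$. By Easton's lemma, norms at $\lambda$ are the same in $W$ as in the extension by $Q_{<\lambda}$. Since $\Lambda_0$ is tame, it follows that in $W$ each ordinal is moved by only finitely many members of $\Lambda$. In particular no ordinal is moved by all of the $\lambda^\kappa_n$, $n < \omega$. Theorem \ref{criterion} gives $\artin(\kappa_*) \leq \kappa$.
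\end{proof}

\section{Proof of Theorem \ref{inaccessible}}\label{secinaccessible}

The least $\omega$-Erd\H{o}s cardinal is the least $\kappa$ with $\kappa \to (\omega)^{<\omega}_2$. By results of Silver it is inaccessible and satisfies $\kappa \to (\omega)^{<\omega}_\gamma$ for all $\gamma < \kappa$ (see \cite[\S 1]{Dev}). The theorem of Devlin and Paris \cite[Theorem 2]{DevPar}, combined with $\artin = \fr$, says that if $V = L$ then an infinite cardinal $\kappa$ satisfies $\kappa \geq \artin(\aleph_0)$ exactly when $\kappa \to (\omega)^{<\omega}_2$.

For the next two lemmas assume that $V = L$ and that $\kappa$ is the least $\omega$-Erd\H{o}s cardinal.

\begin{lemma}\label{shift}
Let $\beta < \kappa$, let $x$ be a set, and let $V_\chi$ be a sufficiently elementary submodel of $V$ containing $\kappa$ and $x$. There are a model $N$, an elementary embedding $\pi : N \to V_\chi$ which is the identity on $\beta + 1$, and an elementary embedding $j : N \to N$ such that
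\begin{enumerate}[(i)]
\item $\kappa = \pi(\bar\kappa)$ and $x = \pi(\bar x)$ for some $\bar\kappa, \bar x$ fixed by $j$;
\item the critical point of $j$ lies strictly between $\beta$ and $\bar\kappa$ and is inaccessible in $N$.
\end{enumerate}
In particular, the inaccessible cardinals are unbounded in $\kappa$.
\end{lemma}

\begin{proof}
Expand $(V_\chi, \in)$ by Skolem functions and by constants for $\kappa$, $x$ and the ordinals $\leq \beta$. Finite tuples realize fewer than $\kappa$ types, so there are order indiscernibles $i_0 < i_1 < \cdots$ below $\kappa$. Let $N$ be the transitive collapse of their Skolem hull, and let $\pi$ be the inverse of the collapse. The shift $i_n \mapsto i_{n+1}$ induces an elementary $j : N \to N$. It fixes all the constants and moves $\pi^{-1}(i_0)$, so its critical point $\lambda$ lies between $\beta$ and $\bar\kappa$. As a critical point, $\lambda$ is regular and uncountable in $N$. If $\lambda = (\gamma^+)^N$ then $j(\lambda) = (\gamma^+)^N = \lambda$, so $\lambda$ must be a limit cardinal of $N$. By GCH it is inaccessible in $N$.
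\end{proof}

We shall add a club of $\kappa$ with singular limit points, while collapsing the cardinals between its consecutive members. The successor points of the club are chosen generically. This is what lets us make the critical point in Lemma \ref{shift} one of them.

\begin{definition}
Let $\gamma < \kappa$ be an infinite cardinal. A condition in $P_\gamma$ is a pair $(c, q)$ as follows.
\begin{enumerate}[(a)]
\item The set $c$ is a closed bounded subset of $\kappa$ with minimum $\gamma$. Its limit points are singular, and all its other members above $\gamma$ are inaccessible.
\item The function $q$ belongs to the full support product
\[
R_c = \prod_{\beta \in c, \ \beta < \max c} \Col(\beta^+, {<}\beta'),
\]
where $\beta'$ denotes the next member of $c$ after $\beta$.
\end{enumerate}
We put $(c', q') \leq (c, q)$ if $c'$ end-extends $c$ and $q'(\beta) \leq q(\beta)$ for all $\beta$ in the domain of $q$.
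\end{definition}

The poset $P_\gamma$ is ${<}\gamma^+$-closed. Indeed, if the maxima of the sets $c$ along a descending sequence of length less than $\gamma^+$ do not stabilize, then their supremum exceeds $\gamma$ and has cofinality at most $\gamma$. It is therefore singular and may be adjoined. Note also that the part of $P_\omega$ below $(c, q)$ is isomorphic to the product of $P_{\max c}$ with the part of $R_c$ below $q$.

\begin{lemma}\label{club}
Each of the following holds.
\begin{enumerate}
\item Let $(c, q) \in P_\omega$, let $\beta = \max c$, and let $\lambda \in (\beta, \kappa)$ be inaccessible. Extend $(c, q)$ by adding $\lambda$ to $c$ and the empty condition to $q$. This extension forces that every $\lambda$-sequence of ordinals lies in the extension by $R_c \times \Col(\beta^+, {<}\lambda)$, and that $\lambda$ is regular.
\item $P_\omega$ forces that $\kappa$ is strongly inaccessible and is the least weakly inaccessible cardinal.
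\end{enumerate}
\end{lemma}

\begin{proof}
The poset $R_c \times \Col(\beta^+, {<}\lambda)$ is $\lambda$-c.c.\ and $P_\lambda$ is ${<}\lambda^+$-closed. So (1) follows from Easton's lemma.

By (1) and density, every sequence of ordinals of length less than $\kappa$ in the extension is added by a poset of size less than $\kappa$. Hence $\kappa$ remains strongly inaccessible. The union $C$ of the sets $c$ in the generic filter is a club of $\kappa$. If $\beta < \beta'$ are consecutive members of $C$, then no ordinals in $(\beta, \beta']$ other than $(\beta^+)^L$ and $\beta'$ remain cardinals. So every uncountable limit cardinal below $\kappa$ is a limit point of $C$, and is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inaccessible}]
Suppose that $\artin(\aleph_0)$ is a cardinal $\kappa$. Artinian algebras of $L$ remain Artinian in $V$, so $\kappa \geq \artin(\aleph_0)^L$. By the theorem of Devlin and Paris, $L$ has an $\omega$-Erd\H{o}s cardinal.

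Conversely, if there is an $\omega$-Erd\H{o}s cardinal then there is one in $L$ \cite{Silver}. So assume $V = L$, let $\kappa$ be the least one, and force with $P_\omega$. Every infinite cardinal below $\kappa$ carries an Artinian algebra of countable signature in $L$, and hence in the extension. By Lemma \ref{club}(2) it remains to show that $\kappa$ does not.

Suppose otherwise. By Theorem \ref{criterion} there are an ordinal $\sigma$ and a condition $(c, q)$ forcing that every regular uncountable $\lambda \leq \kappa$ moves $\sigma$. Put $\beta = \max c$. By Lemmas \ref{club}(1) and \ref{normfacts}(1), the following holds.

\begin{enumerate}
\item[$(*)$] For every inaccessible $\lambda \in (\beta, \kappa)$ we have $R_c \in V_\lambda$, and the condition $(q, \emptyset)$ of $R_c \times \Col(\beta^+, {<}\lambda)$ forces $\|\sigma\|_\lambda > \sigma$.
\end{enumerate}

\noindent Apply Lemma \ref{shift} with $x = (\sigma, R_c, q)$, and write $\bar x = (\bar\sigma, \bar R, \bar q)$. Let $\lambda$ be the critical point of $j : N \to N$. By $(*)$ and the elementarity of $\pi$, the condition $(\bar q, \emptyset)$ of $\bar R \times \Col(\beta^+, {<}\lambda)^N$ forces over $N$ that $\|\bar\sigma\|_\lambda > \bar\sigma$. But Lemma \ref{lift}, with $N' = N$ and $Q$ trivial, gives $\|\bar\sigma\|_\lambda \leq j(\bar\sigma) = \bar\sigma$ in every such extension. This is a contradiction.
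\end{proof}

\section{Proof of Theorem \ref{nogaps}}\label{secnogaps}

Once again we begin by reducing the problem to a statement about norms.

\begin{lemma}\label{reduction}
Suppose that there is no sequence $\langle \sigma_n \mid n < \omega \rangle$ of ordinals with $\sigma_{n+1} < \|\sigma_n\|_{\omega_{n+1}}$ for all $n$. Then the statement in Theorem \ref{nogaps} holds.
\end{lemma}

\begin{proof}
Let $\mathbb{M}$ be given. Let $T_n$ be the tree of sequences $\langle a_n, \ldots, a_{k-1} \rangle$, where $k \geq n$, such that for $n \leq i < k$ we have
\[
\omega_i < a_i < \omega_{i+1} \quad \text{and} \quad \cl_{\mathbb{M}}(a_i \cup \{a_{i+1}, \ldots, a_{k-1}\}) \cap \omega_{i+1} = a_i.
\]
The signature is countable, so for each $s \in T_{n+1}$ the set of $a < \omega_{n+1}$ with $\langle a \rangle^\frown s \in T_n$ contains a club. If $T_0$ were well-founded, Lemma \ref{trees} would show that every $T_n$ is well-founded and that $\rk(T_{n+1}) < \|\rk(T_n)\|_{\omega_{n+1}}$. Hence $T_0$ has an infinite branch. As the operations are finitary, this branch is the required sequence.
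\end{proof}

Since no cardinal may be skipped, an embedding with critical point $\kappa$ must now be lifted through the collapse immediately above $\kappa$ as well as the one below it. The last step of the following proof is Magidor's method of partial master conditions \cite{Magidor}.

\begin{lemma}\label{hugelift}
Let $j : V \to M$ be an elementary embedding with critical point $\kappa$, where $M$ is closed under sequences of length $\lambda = j(\kappa)$. Let $R \in V_\kappa$ be a poset forcing that $\nu < \kappa$ is a regular cardinal. Then the iteration
\[
R * \Col(\nu, {<}\kappa) * \Col(\kappa, {<}\lambda)
\]
forces that $\|\sigma\|_\kappa \leq j(\sigma)$ for every ordinal $\sigma$.
\end{lemma}

\begin{proof}
The cardinal $\lambda$ is an inaccessible limit of inaccessibles, and $V_\lambda \subseteq M$. We first replace $j$ by the associated almost huge embedding (compare \cite[Theorem 24.11]{Kanamori}). The class
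\[
Z = \{ j(f)(j[\gamma]) \mid \kappa \leq \gamma < \lambda \text{ and } f \text{ is a function on } [\gamma]^{<\kappa} \}
\]
is an elementary submodel of $M$. It includes the range of $j$ and $\lambda$, and therefore $V_\lambda$. Let $M'$ be its transitive collapse, and let $i : V \to M'$ be $j$ followed by the collapse. Then $i$ has critical point $\kappa$, $i(\kappa) = \lambda$, and $i(\sigma) \leq j(\sigma)$ for all $\sigma$. Moreover

\begin{enumerate}
\item[$(*)$] $V_\lambda \subseteq M'$, \ $i \upharpoonright \gamma \in M'$ for all $\gamma < \lambda$, \ and $i[\lambda]$ is cofinal in $i(\lambda)$.
\end{enumerate}

\noindent The last clause holds because every function $[\gamma]^{<\kappa} \to \lambda$ is bounded. The embedding $i$ extends to any extension by $R$ with these properties intact, so we may assume that $R$ is trivial.

Work in a generic extension in which $V_{i(\lambda) + \omega}$ is countable, and fix a condition $(p, \dot q)$ of $\Col(\nu, {<}\kappa) * \Col(\kappa, {<}\lambda)$. By Lemma \ref{normfacts}(2) it is enough to find a $V$-generic filter $G * H$ containing this condition such that $i$ extends to $V[G * H]$.

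Let $G \ni p$ be $V$-generic for $\Col(\nu, {<}\kappa)$, and let $K$ be $V[G]$-generic for $\Col(\nu, [\kappa, \lambda))$. Then $i$ extends to $i : V[G] \to M'[G \times K]$. Choose $V$-inaccessible cardinals $\kappa = \alpha_0 < \alpha_1 < \cdots$ with supremum $\lambda$, such that $q = \dot q^G$ belongs to $\Col(\kappa, {<}\alpha_1)^{V[G]}$. In $V[G]$ put
\[
A_n = \Col(\nu, [\alpha_n, \alpha_{n+1})), \qquad B_n = \Col(\kappa, [\alpha_n, \alpha_{n+1})),
\]
except that $B_0$ is restricted to the conditions below $q$.

The poset $B_n$ is ${<}\nu$-closed and has size $\alpha_{n+1}$, and $A_{n+1}$ has as a factor the ${<}\nu$-closed collapse of $\alpha_{n+1}$ to $\nu$. By the absorption theorem for this collapse \cite[\S 14]{Cummings}, $V[G]$ contains a complete embedding of $B_n$ into the Boolean completion of $A_{n+1}$. Pulling $K$ back along it gives a filter $H_n$ on $B_n$. A finite product of complete embeddings is complete. So $H_0 \times \cdots \times H_n$ is $V[G]$-generic, and it belongs to $V[G][K \upharpoonright \alpha_{n+2}]$. Let $H$ be the filter on $\Col(\kappa, {<}\lambda)^{V[G]}$ generated by all the $H_n$. By the $\lambda$-chain condition, every maximal antichain of $V[G]$ lies in some $\Col(\kappa, {<}\alpha_n)$. Hence $H$ is $V[G]$-generic, and $q \in H$.

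Each $H \upharpoonright \alpha_n$ has a name in $V_\lambda$, so it belongs to $M'[G \times K]$ by $(*)$. A condition $r \in H$ has size less than $\kappa$ in $V[G]$, so $i(r) = i[r]$. Consequently
\[
m_n = \bigcup \{ i(r) \mid r \in H \upharpoonright \alpha_n \}
\]
can be computed in $M'[G \times K]$ from $H \upharpoonright \alpha_n$ and $i \upharpoonright \alpha_n$, and it has size less than $\lambda$ there. Thus $m_n$ is a condition of $\Col(\lambda, {<}i(\alpha_n))$ in $M'[G \times K]$. For $n < n'$, the restriction of $m_{n'}$ to the coordinates below $i(\alpha_n)$ is $m_n$.

List as $D_0, D_1, \ldots$ the maximal antichains of $\Col(\lambda, {<}i(\lambda))$ in $M'[G \times K]$. By the $i(\lambda)$-chain condition and $(*)$, each lies in some $\Col(\lambda, {<}i(\alpha_n))$. We choose $n_0 < n_1 < \cdots$ and conditions $r_0 \subseteq r_1 \subseteq \cdots$ with
\[
m_{n_k} \subseteq r_k \in \Col(\lambda, {<}i(\alpha_{n_k})).
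\]
Start with $n_0 = 0$ and $r_0 = \emptyset$. Given $r_k$, take $n_{k+1} > n_k$ so large that $D_k \subseteq \Col(\lambda, {<}i(\alpha_{n_{k+1}}))$. Then $r_k \cup m_{n_{k+1}}$ is a condition, and we let $r_{k+1}$ be its union with a compatible member of $D_k$. The $r_k$ generate an $M'[G \times K]$-generic filter $H^*$ which includes $i[H]$. Hence $i$ extends to $V[G * H] \to M'[G \times K][H^*]$, as required.
\end{proof}

Kunen's lemma does not apply to embeddings which send each critical point to the next one. In its place we use a minimal counterexample in a model which admits a shift.

\begin{proof}[Proof of Theorem \ref{nogaps}]
Let $j : V \to M$ be an ultrapower embedding witnessing that $\kappa$ is huge, and put $\lambda = j(\kappa)$. Iterate it to obtain models $V = M_0, M = M_1, M_2, \ldots$ with well-founded direct limit $M_\omega$. Let $\vec\kappa = \langle \kappa_n \mid n < \omega \rangle$ be the sequence of critical points, so $\kappa_0 = \kappa$ and $\kappa_1 = \lambda$. By the Mathias criterion, $\vec\kappa$ is Prikry generic over $M_\omega$ for the image of the normal measure derived from $j$. Hence $N = M_\omega[\vec\kappa]$ is an inner model of ZFC.

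The same construction carried out inside $M_n$ yields $M_\omega[\langle \kappa_n, \kappa_{n+1}, \ldots \rangle] = N$. So $N \subseteq M_n$, and $\kappa_n$ is inaccessible in $N$. Taking $n = 1$, we see that $j$ restricts to an elementary embedding $N \to N$ with
\[
j(\vec\kappa) = \langle \kappa_{n+1} \mid n < \omega \rangle.
\]
Also $V_\lambda \subseteq N$, because $V_\lambda \subseteq M_1$ and the embedding $M_1 \to M_\omega$ has critical point $\lambda$.

Make the following definitions in $N$. Let $\vec\mu$ be an increasing $\omega$-sequence of inaccessible cardinals, and let $R \in V_{\mu_0}$ be a poset forcing that $\nu < \mu_0$ is a regular cardinal. Let $P(R, \nu, \vec\mu)$ be the full support iteration
\[
R * \Col(\nu, {<}\mu_0) * \Col(\mu_0, {<}\mu_1) * \Col(\mu_1, {<}\mu_2) * \cdots.
\]
For each $n$ this is a $\mu_n$-c.c.\ forcing followed by a ${<}\mu_n$-closed one, so $\mu_n$ remains regular. Call an ordinal $\sigma$ \emph{bad for} $\vec\mu$ if, for some such $R$ and $\nu$, some condition of $P(R, \nu, \vec\mu)$ forces that there is a sequence of ordinals with $\sigma_0 = \sigma$ and $\sigma_{n+1} < \|\sigma_n\|_{\mu_n}$ for all $n$.

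We claim that in $N$ no ordinal is bad for $\vec\kappa$. Otherwise let $\sigma$ be the least one, with witnesses $R$, $\nu$ and a condition $p$. Strengthen $p$ so that it decides the value $\tau$ of $\sigma_1$ in a witnessing sequence. Put $R' = R * \Col(\nu, {<}\kappa_0)$. Then $R' \in V_{\kappa_1}$, and $P(R, \nu, \vec\kappa)$ is the same forcing as $P(R', \kappa_0, j(\vec\kappa))$. Deleting the first term of the witnessing sequence shows that $\tau$ is bad for $j(\vec\kappa)$. By elementarity, the least ordinal which is bad for $j(\vec\kappa)$ is $j(\sigma)$. Therefore
\[
j(\sigma) \leq \tau.
\]

On the other hand, $p$ forces $\tau < \|\sigma\|_\kappa$. The part of the iteration after $R'' = R' * \Col(\kappa, {<}\lambda)$ adds no $\kappa$-sequences of ordinals. So the restriction of $p$ to $R''$ already forces this inequality over $N$. Since $V_\lambda \subseteq N \subseteq V$, the poset $R''$ is the same in $N$ and in $V$, and every $V$-generic filter on it is $N$-generic. By Lemma \ref{normfacts}(1), the restriction of $p$ also forces $\tau < \|\sigma\|_\kappa$ over $V$. Lemma \ref{hugelift} now gives $\tau < j(\sigma)$, a contradiction. This proves the claim.

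Finally, force over $N$ with $P(R, \omega, \vec\kappa)$, where $R$ is trivial. In the extension $\kappa_n = \omega_{n+1}$ for every $n$, and by the claim the hypothesis of Lemma \ref{reduction} holds.
\end{proof}

\end{document}
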